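\documentclass[11pt]{article}
\title{\textsc{On Minkowski's theorem for convex bodies\\ with equal volume in every orthant}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newcommand{\real}{\mathbb{R}}
\newcommand{\natur}{\mathbb{N}}
\newcommand{\integer}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\setcond}[2]{\left\{#1 \, : \, #2\right\}}
\newcommand{\header}[1]{\textup{(#1)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
The coordinate hyperplanes cut a convex body $K\subseteq\real^d$ into $2^d$ pieces. Scott conjectured that $K$ contains a nonzero point of $\integer^d$ whenever these pieces have equal volume and $\vol(K)>2^d$. We prove this in every dimension, and in a stronger form: if each piece has volume at least $1$, then either $K=[-1,1]^d$ or the interior of $K$ contains one of the $2d$ signed unit vectors. We also obtain the corresponding version of Minkowski's theorem on successive minima. Both results come from a sharp inequality that bounds the harmonic mean of the volumes of the pieces in terms of the intersections of $K$ with the coordinate axes.
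\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} Primary 52C07; Secondary 11H06, 52A40

\medskip
\noindent\emph{Keywords:} Brunn--Minkowski inequality; convex body; entropy; equipartition; Minkowski's fundamental theorem; orthant; successive minima

\section{Introduction}

Our terminology from convexity and the geometry of numbers is that of the monographs \cite{GL87,Sch14}. We fix $d\in\natur$ and put $[d]:=\{1,\ldots,d\}$. The origin of $\real^d$ is written $o$, and $e_1,\ldots,e_d$ are the unit vectors. A \emph{convex body} is a compact convex set with nonempty interior. For a convex body $K\subseteq\real^d$ and a sign vector $\sigma\in\{-1,1\}^d$ we call
\[
  K_\sigma:=\setcond{x\in K}{\sigma_jx_j\ge0 \ \ \forall\, j\in[d]}
\]
a \emph{piece} of $K$. If $o\in\intr K$, the \emph{successive minima} of $K$ are
\[
  \lambda_i(K):=\min\setcond{\lambda>0}{\dim\lin(\lambda K\cap\integer^d)\ge i},\qquad i\in[d].
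\]
We work with the lattice $\integer^d$. A linear map transfers the results to an arbitrary lattice and the orthants spanned by one of its bases.

By Minkowski's fundamental theorem, a convex body $K$ with $K=-K$ and $\vol(K)>2^d$ contains a nonzero lattice point. It is a classical problem to find conditions that can take the place of the symmetry. Scott \cite{Sco74} proposed the condition that all $2^d$ pieces of $K$ have the same volume. He treated the plane and conjectured that the conclusion holds, with the same constant $2^d$, in every dimension; see also \cite{Sco88,EGH89}. To our knowledge, the conjecture was open for every $d\ge3$.

Our approach rests on the following inequality, which makes no reference to a lattice.

\begin{theorem}\label{thm:harmonic}
Let $K\subseteq\real^d$ be a convex body with $o\in\intr K$. For $j\in[d]$ let $-a_je_j$ and $b_je_j$, where $a_j,b_j>0$, be the endpoints of the segment $K\cap\real e_j$. Then
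\begin{equation}\label{eq:harmonic}
  \sum_{\sigma\in\{-1,1\}^d}\frac1{\vol(K_\sigma)}\ \ge\ \prod_{j=1}^d\Bigl(\frac1{a_j}+\frac1{b_j}\Bigr).
\end{equation}
\end{theorem}

Equality holds for every box with edges parallel to the axes. A single piece of $K$ may be far larger than the box spanned by its $d$ edges at $o$. Inequality \eqref{eq:harmonic} shows that this cannot happen for all pieces at once. For lattice points it has the following consequences.

\begin{theorem}\label{thm:scott}
Let $K\subseteq\real^d$ be a convex body.
\begin{enumerate}[I.]
\item If $\vol(K_\sigma)\ge1$ for every $\sigma\in\{-1,1\}^d$, then either $K=[-1,1]^d$ or $\intr K$ contains one of the points $\pm e_1,\ldots,\pm e_d$. In particular, Scott's conjecture is true for every $d$.
\item If all pieces of $K$ have the same volume, then $o\in\intr K$ and
\begin{equation}\label{eq:second}
  \lambda_1(K)\cdots\lambda_d(K)\,\vol(K)\le2^d .
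\end{equation}
\end{enumerate}
\end{theorem}

Part~I goes beyond the conjecture in three ways. The volumes need not be equal, the lattice point is found among $2d$ prescribed vectors, and the cube is identified as the only extremal body. Part~II is Minkowski's second theorem with Scott's condition in place of symmetry. The cube shows that its constant is optimal. For $d\ge3$ it is essential that the orthants are spanned by a basis of the lattice (Example~\ref{ex:basis}).

We briefly compare these statements with earlier work. Sawyer \cite{Saw54} studied Minkowski's theorem for bodies with a given coefficient of asymmetry. Ehrhart \cite{Ehr55} replaced symmetry by the condition that $o$ is the centroid. In that setting the bound $4^d$ follows from \cite{MP00}, and a proof of the conjectured bound $(d+1)^d/d!$ was announced in \cite{OAI26}; see also \cite{NP14} and, for successive minima, \cite{HHH16}. In these settings the constant $2^d$ is in general too small. If $K=-K$ and no $e_j$ lies in $\intr K$, then Ball's plank theorem \cite{Bal91} provides a linear functional $\xi$ with $\xi\le1$ on $K$ and $|\xi(e_j)|\ge1/d$ for all $j$. It follows that some piece has volume at most $d^d/d!$. Theorem~\ref{thm:harmonic} lowers this exponential bound to the optimal value $1$ and requires no symmetry. Equal masses in all orthants also appear as a hypothesis in the Blaschke--Santal\'o type inequalities of \cite{KLR26}. In its form, \eqref{eq:harmonic} resembles the Gaussian product inequality proved in \cite{OG26}. Our proofs use none of these results.

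\section{Preliminaries}

We write $\vol_q$ for the $q$-dimensional volume, a point having $0$-dimensional volume $1$. The symbol $\avg$ denotes the arithmetic mean over the indicated finite index set. For $S\subseteq[d]$ we abbreviate $S\setminus\{j\}$ to $S-j$ and $S\setminus\{j,k\}$ to $S-j-k$. We need the Brunn--Minkowski inequality in the following form; see \cite[Section~7.1]{Sch14}.

\begin{theorem}\header{Brunn's concavity theorem.}\label{thm:brunn}
Let $p,q\in\natur$ and let $M\subseteq\real^p\times\real^q$ be compact and convex. Then the function
\[
  y\mapsto\vol_q\bigl(\setcond{z\in\real^q}{(y,z)\in M}\bigr)^{1/q}
\]
is concave on the projection of $M$ to $\real^p$.
\end{theorem}

For a real function $h$ on $\{-1,1\}^d$ let $\E h$ be the mean of its $2^d$ values. Let $\E_jh$ be the function obtained by averaging $h$ over the two values of $\sigma_j$ only. For $S\subseteq[d]$ we call $h$ an \emph{$S$-function} if $h(\sigma)$ depends only on the $\sigma_j$ with $j\in S$. A \emph{density} is a positive function $\pi$ on $\{-1,1\}^d$ with $\E\pi=1$. Two elementary facts will be used repeatedly.
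\begin{itemize}
\item If $g$ does not depend on $\sigma_j$, then $\E_j[gh]=g\,\E_jh$, and so $\E[gh]=\E[g\,\E_jh]$.
\item If $\pi$ is a density and $h$ is positive, then Jensen's inequality gives
\begin{equation}\label{eq:jensen}
  \log\E h\ \ge\ \E\Bigl[\pi\log\frac h\pi\Bigr].
\end{equation}
\end{itemize}

Let $K$ be a convex body with $o\in\intr K$. For $S\subseteq[d]$ we introduce the positive $S$-functions
\begin{align*}
  V_S(\sigma)&:=\vol_{|S|}\bigl(\setcond{x\in K_\sigma}{x_j=0\ \ \forall\, j\in[d]\setminus S}\bigr),\\
  N_S(\sigma)&:=1/V_S(\sigma).
\end{align*}
Thus $V_S$ records the volumes of the pieces of the coordinate section of $K$ indexed by $S$, and $V_\emptyset=N_\emptyset=1$. We put
\[
  z_j:=\log\E N_{\{j\}}=\log\Bigl(\frac1{2a_j}+\frac1{2b_j}\Bigr).
\]
In this notation \eqref{eq:harmonic} reads
\begin{equation}\label{eq:goal}
  \log\E N_{[d]}\ \ge\ z_1+\cdots+z_d .
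\end{equation}

\section{The proofs}

In Sections~\ref{sec:quadratic}--\ref{sec:entropy} the body $K$ is fixed and satisfies $o\in\intr K$.

\subsection{A quadratic inequality for the coordinate sections}\label{sec:quadratic}

We first relate sections of three consecutive dimensions. Push the walls of a piece inwards, each at its own speed, and apply Theorem~\ref{thm:brunn}. To second order this gives an inequality of the type of Minkowski's quadratic inequality for mixed volumes. It involves the volumes of the piece, of its walls and of the intersections of two walls. It also involves the rate at which each wall grows while it moves, and this rate is not determined by the $V_S$. However, every wall is shared by two pieces, and it moves in opposite directions for them. If it has the same speed in both, the unknown rates can be discarded after averaging over $\sigma$.

\begin{lemma}\label{lem:quadratic}
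Let $S\subseteq[d]$ and $m:=|S|\ge2$. For $j\in S$ let $f_j$ be a positive $(S-j)$-function. Then
\begin{equation}\label{eq:quadratic}
  \avg_{\substack{j,k\in S\\ j\ne k}}\ \E\Bigl[\frac{f_jN_{S-j}\cdot f_kN_{S-k}}{N_{S-j-k}}\Bigr]
  \ \le\ \E\Bigl[N_S\Bigl(\avg_{j\in S}f_j\Bigr)^2\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
Only the section of $K$ indexed by $S$ is involved, so we may assume that $S=[d]$ and $m=d$. Put $\varphi_j:=f_jN_{S-j}$. This is a positive function that does not depend on $\sigma_j$. Until the last step we fix $\sigma$ and evaluate all functions at $\sigma$. For $\eps\ge0$ let
\[
  v(\eps):=\vol\bigl(\setcond{x\in K}{\sigma_jx_j\ge\eps\varphi_j\ \ \forall\, j\in S}\bigr).
\]
The set in this formula is nonempty for small $\eps$, and its defining conditions are jointly convex in $(\eps,x)$. By Theorem~\ref{thm:brunn}, $v^{1/m}$ is concave on some interval $[0,\eps_0]$ with $\eps_0>0$.

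We expand $v$ to second order as $\eps\downarrow0$. The set above arises from $K_\sigma$ by removing the layers
\[
  L_j:=\setcond{x\in K_\sigma}{\sigma_jx_j<\eps\varphi_j},\qquad j\in S.
\]
Since $K$ is bounded, the intersection of three or more layers has volume $O(\eps^3)$. By inclusion--exclusion,
\begin{equation}\label{eq:incl}
  v(\eps)=V_S-\sum_j\vol(L_j)+\sum_{j<k}\vol(L_j\cap L_k)+O(\eps^3).
\end{equation}

To compute $\vol(L_j)$, consider
\[
  g_j(s):=\vol_{m-1}\bigl(\setcond{x\in K}{x_j=s,\ \sigma_lx_l\ge0\ \ \forall\, l\ne j}\bigr).
\]
The function $g_j$ does not depend on $\sigma_j$, and $g_j(0)=V_{S-j}$. As $o\in\intr K$, it is positive on an open interval around $0$. On this interval $g_j^{1/(m-1)}$ is concave by Theorem~\ref{thm:brunn}. Hence $g_j$ has finite one-sided derivatives at $0$, and $g_j'(0+)\le g_j'(0-)$. Define
\[
  \gamma_j(\sigma):=\lim_{s\downarrow0}\frac{g_j(\sigma_js)-g_j(0)}s .
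\]
This equals $g_j'(0+)$ if $\sigma_j=1$ and $-g_j'(0-)$ if $\sigma_j=-1$. Therefore
\begin{equation}\label{eq:gamma}
  \E_j\gamma_j\le0 .
\end{equation}
Moreover,
\[
  \vol(L_j)=\int_0^{\eps\varphi_j}g_j(\sigma_js)\,ds
  =\eps\varphi_jV_{S-j}+\tfrac12\eps^2\varphi_j^2\gamma_j+o(\eps^2).
\]

For $j\ne k$ consider in the same way
\[
  g_{jk}(s,t):=\vol_{m-2}\bigl(\setcond{x\in K}{x_j=s,\ x_k=t,\ \sigma_lx_l\ge0\ \ \forall\, l\ne j,k}\bigr).
\]
If $m=2$, this function equals $1$ near $(0,0)$. If $m\ge3$, its $(m-2)$-th root is concave on a neighbourhood of $(0,0)$. In both cases it is continuous at $(0,0)$, where its value is $V_{S-j-k}$. Thus
\[
  \vol(L_j\cap L_k)=\eps^2\varphi_j\varphi_kV_{S-j-k}+o(\eps^2).
\]

Substituting into \eqref{eq:incl}, we obtain $v(\eps)=V_S-\alpha\eps+\frac12\beta\eps^2+o(\eps^2)$ with
\[
  \alpha:=\sum_j\varphi_jV_{S-j}=\sum_jf_j,
  \qquad
  \beta:=\sum_{j\ne k}\varphi_j\varphi_kV_{S-j-k}-\sum_j\varphi_j^2\gamma_j .
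\]
Here $\sum_{j\ne k}$ runs over ordered pairs. It follows that
\[
  \Bigl(\frac{v(\eps)}{V_S}\Bigr)^{1/m}
  =1-\frac{\alpha}{mV_S}\,\eps
   +\frac1{2mV_S}\Bigl(\beta-\frac{m-1}m\,\frac{\alpha^2}{V_S}\Bigr)\eps^2+o(\eps^2).
\]
A concave function lies below its tangent at $0$. So the coefficient of $\eps^2$ is not positive, that is, $\beta\le\frac{m-1}mN_S\,\alpha^2$.

Now we average over $\sigma$. Since $\varphi_j$ does not depend on $\sigma_j$, \eqref{eq:gamma} gives $\E[\varphi_j^2\gamma_j]=\E[\varphi_j^2\,\E_j\gamma_j]\le0$. Consequently
\[
  \sum_{j\ne k}\E\bigl[\varphi_j\varphi_kV_{S-j-k}\bigr]
  \le\E\beta\le\frac{m-1}m\,\E\Bigl[N_S\Bigl(\sum_jf_j\Bigr)^2\Bigr].
\]
Division by $m(m-1)$ yields \eqref{eq:quadratic}.
\end{proof}

\subsection{The choice of the speeds}\label{sec:speeds}

We shall apply Lemma~\ref{lem:quadratic} to every section of $K$ and add up the logarithms of the results. For the sum to telescope, the functions $f_j$ chosen in one dimension must fit those chosen in the dimension below. The next lemma makes such a choice possible. Its proof is a variational argument of the kind familiar from matrix scaling; compare \cite{MO68}.

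\begin{lemma}\label{lem:scaling}
Let $\emptyset\ne S\subseteq[d]$, and for each $j\in S$ let $\mu_j$ be a positive $(S-j)$-function. Then there are positive $(S-j)$-functions $f_j$, $j\in S$, such that $F:=\avg_{j\in S}f_j$ satisfies
\[
  f_j\,\E_j[N_SF]=\mu_j\qquad\forall\, j\in S .
\]
\end{lemma}

\begin{proof}
Let $m:=|S|$. The tuples $f=(f_j)_{j\in S}$ of positive $(S-j)$-functions form an open orthant in a finite-dimensional space. On this orthant consider
\[
  \Phi(f):=\frac2m\sum_{j\in S}\E[\mu_j\log f_j]-\E[N_SF^2].
\]
By positivity $F^2\ge m^{-2}\sum_jf_j^2$. With $c:=m^{-2}\min N_S>0$ we get
\[
  \Phi(f)\le\sum_{j\in S}\E\Bigl[\frac2m\,\mu_j\log f_j-cf_j^2\Bigr].
\]
The right hand side is a finite sum of terms, each depending on one value of one $f_j$. Each term is bounded above and tends to $-\infty$ when that value tends to $0$ or to $\infty$. Hence $\Phi$ attains its maximum.

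At a maximizer, differentiate with respect to $f_j$ in the direction of an arbitrary $(S-j)$-function $h$. This gives
\[
  \E\Bigl[h\Bigl(\frac{\mu_j}{f_j}-\E_j[N_SF]\Bigr)\Bigr]=0 .
\]
The expression in round brackets is itself an $(S-j)$-function, so it vanishes.
\end{proof}

We now define positive $S$-functions $F_S$ and $\mu_S$ by recursion on $|S|$. Put $F_\emptyset:=\mu_\emptyset:=1$. For $S\ne\emptyset$ apply Lemma~\ref{lem:scaling} to the functions $\mu_{S-j}$, $j\in S$. Denote the resulting functions by $f_{S,j}$, and put
\[
  F_S:=\avg_{j\in S}f_{S,j},\qquad
  \mu_S:=N_SF_S^2,\qquad
  \nu_{S,j}:=N_SF_Sf_{S,j}.
\]
By construction,
\begin{align}
  \E_j\nu_{S,j}&=\mu_{S-j}\qquad\forall\, j\in S,\label{eq:down}\\
  \avg_{j\in S}\nu_{S,j}&=\mu_S .\label{eq:up}
\end{align}
Induction on $|S|$ shows that all $\nu_{S,j}$ and all $\mu_S$ are densities.

These densities have a simple meaning. Reveal the signs indexed by $S$ one at a time, in a uniformly random order. When the index $j$ is added to a set $T-j$, draw $\sigma_j$ with conditional density $\nu_{T,j}/\mu_{T-j}$. Then $\mu_S$ is the density of the outcome, and $\nu_{S,j}$ is its density given that $j$ came last.

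\subsection{Entropy estimates (proof of Theorem~\ref{thm:harmonic})}\label{sec:entropy}

Comparing entropies on consecutive levels of a simplicial complex is a known way to pass from local to global inequalities; see, for instance, \cite{CGM21}. Here we use the quantities
\begin{align*}
  P_S&:=-\E\bigl[\mu_S\log F_S^2\bigr]=\E\Bigl[\mu_S\log\frac{N_S}{\mu_S}\Bigr],\\
  A_S&:=\avg_{j\in S}\E\bigl[\mu_{S-j}\log f_{S,j}^2\bigr],\\
  B_S&:=A_S+\avg_{j\in S}P_{S-j}.
\end{align*}
The last two are defined for $S\ne\emptyset$. Note that $P_\emptyset=0$.

\begin{lemma}\label{lem:entropy}
Let $\emptyset\ne S\subseteq[d]$.
\begin{enumerate}[I.]
\item One has $P_S\le\log\E N_S$.
\item One has $A_S+P_S\ge0$. In the case of equality, $F_S$ is constant and $f_{S,j}=F_S$ for all $j\in S$.
\item If $S=\{j\}$, then $B_S=-z_j$. If $|S|\ge2$, then $B_S\le\avg_{j\in S}B_{S-j}$.
\end{enumerate}
\end{lemma}

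\begin{proof}
Part~I is \eqref{eq:jensen} with $h=N_S$ and $\pi=\mu_S$.

For Part~II put $\rho_j:=f_{S,j}/F_S$. Then $\avg_j\rho_j=1$ and $\nu_{S,j}=\mu_S\rho_j$. Since $f_{S,j}$ does not depend on $\sigma_j$, \eqref{eq:down} and \eqref{eq:up} give
\[
  A_S=\avg_{j\in S}\E\bigl[\nu_{S,j}\log f_{S,j}^2\bigr],\qquad
  P_S=-\avg_{j\in S}\E\bigl[\nu_{S,j}\log F_S^2\bigr].
\]
Hence
\[
  A_S+P_S=2\,\E\Bigl[\mu_S\avg_{j\in S}\rho_j\log\rho_j\Bigr].
\]
The function $t\log t$ is strictly convex and vanishes at $1$. So the right hand side is nonnegative, and it vanishes only if every $\rho_j$ is identically $1$. In that case the $S$-function $F_S$ coincides with each $f_{S,j}$. It then depends on none of the signs.

We turn to Part~III. If $S=\{j\}$, then $f_{S,j}=F_S$ is a constant. By \eqref{eq:down} its square is $1/\E N_{\{j\}}$, and so $B_S=A_S=-z_j$.

Let $|S|\ge2$. For distinct $j,k\in S$ write
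\[
  T:=S-j,\qquad U:=S-k,\qquad W:=S-j-k,
\]
and put
\[
  h_{jk}:=\frac{f_{S,j}N_T\cdot f_{S,k}N_U}{N_W},\qquad
  \pi_{jk}:=\frac{\nu_{T,k}\,\nu_{U,j}}{\mu_W}.
\]
Lemma~\ref{lem:quadratic} yields $\avg_{j\ne k}\E h_{jk}\le\E[N_SF_S^2]=\E\mu_S=1$. By concavity of the logarithm,
\begin{equation}\label{eq:upper}
  \avg_{j\ne k}\log\E h_{jk}\le0 .
\end{equation}

We bound the same mean from below. The functions $\nu_{T,k}$ and $\mu_W$ do not depend on $\sigma_j$, and $\E_j\nu_{U,j}=\mu_W$ by \eqref{eq:down}. The same holds with the roles of $j$ and $k$ exchanged. Therefore
\begin{equation}\label{eq:marginals}
  \E_j\pi_{jk}=\nu_{T,k},\qquad \E_k\pi_{jk}=\nu_{U,j},\qquad \E_j\E_k\pi_{jk}=\mu_W .
\end{equation}
In particular, $\pi_{jk}$ is a density. The definitions of $\nu_{T,k}$, $\nu_{U,j}$ and $\mu_W$ show that
\[
  \frac{h_{jk}}{\pi_{jk}}
  =\frac{f_{S,j}}{F_Tf_{T,k}}\cdot\frac{f_{S,k}}{F_Uf_{U,j}}\cdot F_W^2 .
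\]
The three factors are a $T$-function, a $U$-function and a $W$-function, respectively. Thus \eqref{eq:jensen} and \eqref{eq:marginals} imply
\begin{equation}\label{eq:lower}
  \log\E h_{jk}\ \ge\ X_{jk}+X_{kj}-P_{S-j-k},
\end{equation}
where
\[
  X_{jk}:=\E\bigl[\nu_{T,k}\bigl(\log f_{S,j}-\log F_T-\log f_{T,k}\bigr)\bigr].
\]

Fix $j$, and hence $T$, and average $X_{jk}$ over $k\in T$. The functions $f_{S,j}$ and $F_T$ are the same for all $k$, so \eqref{eq:up} applies to the first two terms. For the third term, \eqref{eq:down} gives $\E[\nu_{T,k}\log f_{T,k}]=\E[\mu_{T-k}\log f_{T,k}]$. We arrive at
\[
  2\avg_{k\in T}X_{jk}=\E\bigl[\mu_T\log f_{S,j}^2\bigr]+P_T-A_T .
\]
Now average \eqref{eq:lower} over all ordered pairs $(j,k)$ and use \eqref{eq:upper}:
\[
  0\ \ge\ A_S+\avg_{j\in S}P_{S-j}
  -\avg_{j\in S}\Bigl(A_{S-j}+\avg_{k\in S-j}P_{S-j-k}\Bigr)
  \ =\ B_S-\avg_{j\in S}B_{S-j}.\qedhere
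\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harmonic}]
From Lemma~\ref{lem:entropy}.III and induction on $|S|$ we get
\begin{equation}\label{eq:B}
  -B_S\ \ge\ \avg_{j\in S}z_j\qquad\text{for }S\ne\emptyset.
\end{equation}
We claim that
\begin{equation}\label{eq:P}
  P_S\ \ge\ \sum_{j\in S}z_j\qquad\text{for all }S\subseteq[d].
\end{equation}
This is clear for $S=\emptyset$. Let $m:=|S|\ge1$, and assume \eqref{eq:P} for smaller sets. The definition of $B_S$ can be rewritten as
\begin{equation}\label{eq:three}
  P_S=(A_S+P_S)+(-B_S)+\avg_{j\in S}P_{S-j}.
\end{equation}
The first summand is nonnegative by Lemma~\ref{lem:entropy}.II. The second is at least $\frac1m\sum_{j\in S}z_j$ by \eqref{eq:B}. The third is at least $\frac{m-1}m\sum_{j\in S}z_j$ by the induction hypothesis. This proves \eqref{eq:P}. Taking $S=[d]$ and applying Lemma~\ref{lem:entropy}.I, we obtain \eqref{eq:goal}.
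\end{proof}

\begin{remark}\header{Optimality of the harmonic mean.}
For $0<t<1$ the parallelogram
\[
  \setcond{x\in\real^2}{|x_1-tx_2|\le1,\ |x_2-tx_1|\le1}
\]
meets both axes in $[-1,1]$. Two of its pieces have area $1/(1-t)$, and the other two have area $1/(1+t)$. Its product with $[-1,1]^{d-2}$ therefore attains equality in \eqref{eq:harmonic} for every $d\ge2$. The pieces have unequal volumes, so every power mean of these volumes with exponent greater than $-1$ exceeds $1$.

The geometric mean is too large even when $o$ is the only interior lattice point. The pieces of the triangle $\conv\{(-1,-1),(2,-1),(-1,2)\}$ have areas $\frac12,\frac32,1,\frac32$, whose product is $\frac98$.
\end{remark}

\subsection{The conclusion}

The identification of the extremal body requires an elementary planar fact.

\begin{lemma}\label{lem:plane}
For $p,q\in\real$ let
\[
  R(p,q):=\setcond{(x,y)\in\real^2}{0\le x\le1+py,\ \ 0\le y\le1+qx}.
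\]
If $p+q\le0$ and $(p,q)\ne(0,0)$, then $\vol(R(p,q))<1$.
\end{lemma}

\begin{proof}
By symmetry we may assume $p\ge q$. Then $r:=-q$ is positive and $p\le r$, so that $R(p,q)\subseteq R(r,-r)$. For $r\le1$ the set $R(r,-r)$ is the convex hull of the points
\[
  (0,0),\qquad(1,0),\qquad\Bigl(\frac{1+r}{1+r^2},\frac{1-r}{1+r^2}\Bigr),\qquad(0,1),
\]
and its area is $1/(1+r^2)$. For $r>1$ it lies in the triangle given by $x,y\ge0$ and $rx+y\le1$, whose area is $1/(2r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scott}]
In both parts all pieces have positive volume. This forces $o\in\intr K$. Otherwise there would be a vector $\xi\ne o$ with $\langle\xi,x\rangle\le0$ on $K$. If $\sigma$ is chosen with $\sigma_j\xi_j\ge0$ for all $j$, then $K_\sigma$ would lie in the hyperplane $\xi^\perp$. So the notation and the results of the previous sections are available.

We begin with Part~II. Put $t_j:=\min\{1/a_j,1/b_j\}$. Then $t_jK$ contains $e_j$ or $-e_j$. Since $e_1,\ldots,e_d$ are linearly independent, the $i$-th smallest of the numbers $t_j$ is at least $\lambda_i(K)$. Every piece has volume $2^{-d}\vol(K)$, and Theorem~\ref{thm:harmonic} gives
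\[
  \prod_{i=1}^d\lambda_i(K)\le\prod_{j=1}^dt_j
  \le\frac1{2^d}\prod_{j=1}^d\Bigl(\frac1{a_j}+\frac1{b_j}\Bigr)
  \le\frac1{2^d}\sum_\sigma\frac1{\vol(K_\sigma)}=\frac{2^d}{\vol(K)}.
\]
This is \eqref{eq:second}.

For Part~I assume that none of the points $\pm e_j$ lies in $\intr K$. We have to show that $K=[-1,1]^d$. The assumption means that $a_j,b_j\le1$, so $z_j\ge0$ for all $j$. On the other hand $N_{[d]}\le1$. By \eqref{eq:P} and Lemma~\ref{lem:entropy}.I,
\[
  0\le z_1+\cdots+z_d\le P_{[d]}\le\log\E N_{[d]}\le0 .
\]
Hence $a_j=b_j=1$ and $z_j=0$ for all $j$. Moreover $P_{[d]}=0$, and $N_{[d]}$ is identically $1$.

Next we show that every $N_S$ is identically $1$. Since all $z_j$ vanish, the three summands in \eqref{eq:three} are nonnegative, and so is every $P_{S-j}$. Starting from $P_{[d]}=0$, downward induction on $|S|$ gives $P_S=0$ and $A_S+P_S=0$ for every nonempty $S$. By Lemma~\ref{lem:entropy}.II, $F_S$ is constant and equal to each $f_{S,j}$. As $0=P_S=-\log F_S^2$, this constant is $1$. Consequently $\nu_{S,j}=\mu_S=N_S$, and \eqref{eq:down} becomes $\E_jN_S=N_{S-j}$. A second downward induction shows that $N_S=1$ for all $S$. In particular, all pieces of the two-dimensional coordinate sections of $K$ have area $1$.

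For $j\in[d]$ and $s\in\{-1,1\}$ the point $se_j$ lies on the boundary of $K$. Since $o\in\intr K$, a supporting hyperplane at this point yields an inequality
\begin{equation}\label{eq:support}
  sx_j\le1+\sum_{k\ne j}c^s_{jk}x_k\qquad\forall\, x\in K
\end{equation}
with real coefficients $c^s_{jk}$. Fix $j\ne k$, and let $s,t\in\{-1,1\}$. In the coordinates $(sx_j,tx_k)$, the corresponding piece of the section indexed by $\{j,k\}$ is contained in $R(p,q)$ with
\[
  p=t\,c^s_{jk},\qquad q=s\,c^t_{kj}.
\]
This piece has area $1$. By Lemma~\ref{lem:plane}, either $p+q>0$ or $p=q=0$. But the sum of $p+q$ over the four choices of $(s,t)$ is zero. Hence $p=q=0$ for each choice, and all coefficients in \eqref{eq:support} vanish. Thus $K\subseteq[-1,1]^d$. As $\vol(K)=2^d$, we conclude that $K=[-1,1]^d$.

Finally, if the pieces of $K$ have equal volume and $\vol(K)>2^d$, then each piece has volume greater than $1$ and $K$ is not the cube. So $\intr K$ contains a nonzero lattice point, as Scott conjectured.
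\end{proof}

\begin{example}\header{The role of the lattice basis.}\label{ex:basis}
For $x\in\real^3$ put $x_4:=-(x_1+x_2+x_3)$, and let
\[
  K:=\setcond{x\in\real^3}{x_1,x_2,x_3,x_4\ge-1}.
\]
This tetrahedron has volume $32/3>2^3$, and $o$ is its only interior lattice point. The three planes
\[
  x_1=x_2,\qquad x_3=x_4,\qquad x_1+x_2=x_3+x_4
\]
cut $K$ into eight parts. The permutations $(1\,2)$, $(3\,4)$ and $(1\,3)(2\,4)$ of $x_1,\ldots,x_4$ act as volume-preserving linear symmetries of $K$. They generate a group that permutes the eight parts transitively, so each part has volume $4/3$. The lines in which the planes meet are spanned by $(1,-1,0)$, $(0,0,1)$ and $(1,1,-1)$, and these vectors generate a sublattice of index $2$.

Taking the product with $[-1,1]^{d-3}$, we see that for every $d\ge3$ the statement of Scott's conjecture becomes false if the axes are allowed to be arbitrary.
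\end{example}

\end{document}
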